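\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,enumerate,amssymb,microtype}
\usepackage{hyperref}
\usepackage[lite]{amsrefs}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\newcommand*{\LI}{\mathcal{LI}}
\newcommand*{\IS}{\mathcal S}
\newcommand*{\Lab}{\mathcal L_K^{\mathrm{ab}}}
\newcommand*{\F}{\mathbb F}
\newcommand*{\E}{\mathcal E}
\newcommand*{\X}{\mathcal X}
\newcommand*{\Y}{\mathcal Y}
\newcommand*{\e}{\mathbf e}
\newcommand*{\ch}{\mathfrak E}
\newcommand*{\Cfin}{C^{\mathrm{fin}}}
\newcommand*{\act}{\mathbin{\triangleleft}}

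\begin{document}

\title[The Leavitt inverse semigroup via configurations]{The Leavitt inverse
semigroup of a separated graph via configurations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ara, Buss and Dalla Costa described the Leavitt inverse semigroup $\LI(E,C)$ of a
separated graph in terms of Leavitt--Munn trees, and as a restricted semidirect
product of a semilattice by a free group. They also found a basis of the tame
Leavitt path algebra $\Lab(E,C)$, and showed that $\LI(E,C)$ embeds in this
algebra.

We give a short, self-contained proof of all three results, for an arbitrary
separated graph and an arbitrary nonzero commutative unital ring $K$. A finite
tree is completed to a configuration by means of a choice function, and the
algebra acts on the configuration by walking along it. One matrix coefficient of
this action gives the uniqueness of the normal form, the embedding, and the
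linear independence of the basis.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\label{sect:introduction}

The Leavitt path algebra of a directed graph \cites{AA,AMP} is generated by
partial isometries, and much of its structure is visible in the semigroup that
they generate. This semigroup is an image of the graph inverse semigroup of Ash
and Hall \cite{AshHall}. Meakin, Milan and Wang \cite{MMW} found a presentation
for it, under the name of Leavitt inverse semigroup. On the linear side,
Alahmadi, Alsulami, Jain and Zelmanov \cite{AAJZ} obtained a basis of the algebra
by singling out one special edge at each regular vertex.

In a separated graph $(E,C)$, the edges leaving each vertex are divided into
sets, and the Cuntz--Krieger relations are imposed on each set separately
\cite{AG}; see \cite{Ara} for a recent survey. The generators need no longer
generate an inverse semigroup. They do so in the tame quotient $\Lab(E,C)$
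\cites{AE,ABC25}, where the range projections of all words are made to commute.

Ara, Buss and Dalla Costa \cite{ABC} introduced the Leavitt inverse semigroup
$\LI(E,C)$ and proved three theorems about it. The first identifies its nonzero
elements with Leavitt--Munn trees and decomposes it as a restricted semidirect
product \cite[Theorem 3.15]{ABC}. Its proof starts from the description of free
inverse categories by Munn trees \cite{MM}, analyzes a congruence, and passes to
a Rees quotient. The second gives a basis of $\Lab(E,C)$
\cite[Theorem 4.6]{ABC}. It uses the normal form for the inverse semigroup
$\IS(E,C)$ of \cite{ABC25}, a partial crossed product decomposition, Bergman's
Diamond Lemma \cite{Bergman}, and a further argument for the non-neutral
components. The third says that $\LI(E,C)$ embeds in $\Lab(E,C)$
\cite[Theorem 4.9]{ABC}. It is deduced from the other two by comparing the
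longest and the shortest terms of basis expansions.

Our aim is to obtain the three theorems from a single observation. In each of
them, it is easy to bring an element to the required form, and the difficulty is
uniqueness. Choose one edge in every finite set of $C$, and call the chosen edges
and all inverse edges \emph{special}. Any compatible tree $T$ can be enlarged,
using special letters only, to a tree $\xi$ that spans a module over $\Lab(E,C)$.
The idempotent of another tree $T'$ fixes the root of $\xi$ when
$T'\subseteq\xi$, and annihilates it otherwise. In the first case, every element
of $T'\setminus T$ ends in a special letter. For a fixed choice of edges, this
makes the proposed basis triangular with respect to inclusion of trees. As the
choice varies, it separates all Leavitt--Munn trees inside the algebra, so that
the normal form and the embedding are proved together. We use no result of
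\cite{ABC} or \cite{ABC25}, and the only background needed is the elementary
arithmetic of inverse semigroups.

The theorems and the notion of Leavitt--Munn tree are due to \cite{ABC}, and our
tools also have a history. The computation that produces the normal form goes
back to Scheiblich \cite{Scheiblich} and Munn \cite{Munn}, and distinguishing
words by reading them in a graph is the method of Munn and Stephen
\cite{Stephen}. Configurations appear in \cite{AE}, and they describe the tight
spectrum in \cite[Section 5]{ABC25}. Separating idempotents by points of that
spectrum is a standard idea \cite{Exel}. Our modules come from branching systems
in the sense of Gon\c calves and Royer \cite{GR}, and are relatives of those in
\cites{Chen,HPS}. The passage from a normal form to a semidirect product follows
Kellendonk and Lawson \cite{KL}. What we add is the use of completions along
special letters to prove all the uniqueness statements.

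Notation is fixed in Section~\ref{sect:prelims}, and the completions and their
modules are built in Section~\ref{sect:configurations}. In
Section~\ref{sect:semigroup} we prove the normal form and the embedding
(Theorem~\ref{thm:normal-form}), and then the semidirect product decomposition
(Theorem~\ref{thm:semidirect}). The basis is obtained in Section~\ref{sect:basis}
(Theorem~\ref{thm:basis}), which ends with an example and with the extension to
Cohn--Leavitt algebras.

\section{Preliminaries}
\label{sect:prelims}

Throughout, $K$ is a nonzero commutative unital ring, and semigroups have a zero.

\subsection{Separated graphs}
Let $E=(E^0,E^1,s,r)$ be a directed graph of any cardinality. A
\emph{separation} of $E$ is a family $C=\bigsqcup_{v\in E^0}C_v$, where $C_v$
partitions $s^{-1}(v)$ into nonempty sets. We fix such a pair $(E,C)$, and write
$\Cfin$ for the family of finite members of $C$. The \emph{letters} are the edges
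$e\in E^1$ and their formal inverses $e^{-1}\in E^{-1}$, with $s(e^{-1})=r(e)$
and $r(e^{-1})=s(e)$.

\begin{definition}
\label{def:forced}
A \emph{choice function} is a map $\ch\colon\Cfin\to E^1$ with $\ch(X)\in X$ for
all $X$. A letter $x$ is \emph{$\ch$-special} if $x\in E^{-1}$ or
$x\in\ch(\Cfin)$. It is \emph{forced} if $x\in E^{-1}$ or $\{x\}\in C$.
\end{definition}

An edge in an infinite set of $C$ is never chosen, and an edge in a finite set
with at least two elements can be avoided. Hence
\begin{equation}
\label{eq:forced}
x\text{ is forced}\iff x\text{ is $\ch$-special for every choice function }\ch.
\end{equation}

\subsection{Reduced paths and $C$-compatible trees}
A \emph{path} is a vertex, or a word $x_1\cdots x_n$ in the letters with
$r(x_i)=s(x_{i+1})$. It is \emph{reduced} if it has no factor $xx^{-1}$. Reduced
paths form the fundamental groupoid of $E$. The product $g\cdot h$ is defined
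when $r(g)=s(h)$, and is obtained by reducing the concatenation $gh$. Let $\F$ be
the free group on $E^1$, and let $\omega(g)\in\F$ be the word spelled by $g$, so
that $\omega(g)=1$ exactly when $g$ is a vertex. The set of prefixes of $g$,
including $s(g)$ and $g$, is denoted by $g^\downarrow$.

A \emph{tree} with root $v$ is a nonempty set $T$ of reduced paths starting at
$v$ that is closed under prefixes. Equivalently, $T$ contains $v$ and is
connected in the Cayley graph, where the neighbors of $h$ are the paths
$h\cdot x$ with $x$ a letter. A \emph{leaf} of $T$ is an element other than the
root that is not a proper prefix of an element of $T$. Left translation preserves
adjacency. So $g\cdot T$ is a tree if $g^{-1}\in T$, and $T_1\cup g\cdot T_2$ is
a tree if $T_1,T_2$ are trees, $g\in T_1$, and $T_2$ has root $r(g)$.

\begin{definition}
\label{def:compatible}
A tree $T$ is \emph{$C$-compatible} if, for all $h\in T$ and $X\in C_{r(h)}$,
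there is at most one $e\in X$ with $h\cdot e\in T$. A reduced path $g$ is
\emph{$C$-separated} if $g^\downarrow$ is $C$-compatible.
\end{definition}

These are the notions used in \cite{ABC}, stated locally: a geodesic contains the
factor $e^{-1}f$ exactly when it passes through three consecutive points
$h\cdot e$, $h$, $h\cdot f$. Compatibility is inherited by subtrees and by the
translates $g\cdot T$ with $g^{-1}\in T$.

\begin{lemma}
\label{lem:add}
Let $T$ be a $C$-compatible tree, let $h\in T$, and let $x$ be a letter with
$s(x)=r(h)$ and $h\cdot x\notin T$. Assume that $x\in E^{-1}$, or that
$x\in X\in C$ and $h\cdot f\notin T$ for all $f\in X$. Then $h\cdot x=hx$, and
$T\cup\{hx\}$ is a $C$-compatible tree.
\end{lemma}

\begin{proof}
No cancellation occurs, because $T$ is closed under prefixes. The only neighbor
of $hx$ in the new tree is $h$. So compatibility could fail only at $h$, where
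the assumption rules this out.
\end{proof}

\subsection{Inverse semigroups}
Our reference is \cite{Lawson}. We write $a^*$ for the inverse of $a$, and put
$\e(a)=aa^*$. The idempotents of an inverse semigroup $S$ form a semilattice
$\E(S)$. As they commute, $ap=(apa^*)a$ for all $a\in S$ and $p\in\E(S)$. The
natural order, in which $a\le b$ means $a=\e(a)b$, is compatible with products
and inverses. A map $\pi$ from $S\setminus\{0\}$ to a group is a \emph{partial
homomorphism} if $\pi(ab)=\pi(a)\pi(b)$ whenever $ab\neq0$. It is
\emph{idempotent pure} if only idempotents are sent to $1$.

A \emph{partial action} of $\F$ on a semilattice $\Y$ with zero consists of
isomorphisms $\theta_t\colon D_{t^{-1}}\to D_t$ between ideals containing $0$,
such that $\theta_1=\mathrm{id}_\Y$, $\theta_{t^{-1}}=\theta_t^{-1}$, and
$\theta_{tu}$ extends $\theta_t\theta_u$. The \emph{restricted semidirect
product} $\Y\rtimes^r_\theta\F$ consists of the symbols $p\delta_t$ with
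$p\in D_t$, all the $0\delta_t$ being identified with $0$. Its multiplication is
\[
(p\delta_t)(q\delta_u)=\theta_t\big(\theta_t^{-1}(p)q\big)\delta_{tu}.
\]

\subsection{The Leavitt inverse semigroup and the tame Leavitt path algebra}
Take the vertices and the letters as generators, with $v^*=v$ and $x^*=x^{-1}$,
and consider the following relations:
\begin{enumerate}[(R1)]
\item $vw=\delta_{v,w}v$ and $s(x)x=x=xr(x)$, for vertices $v,w$ and letters $x$;
\item $e^*f=\delta_{e,f}r(e)$, for $e,f\in X\in C$;
\item $\sum_{e\in X}ee^*=v$, for finite $X\in C_v$;
\item $\e(a)\e(b)=\e(b)\e(a)$, for all words $a,b$ in the letters.
\end{enumerate}

\begin{definition}[\cites{ABC25,ABC}]
The \emph{tame Leavitt path algebra} $\Lab(E,C)$ is the $K$-algebra presented by
(R1)--(R4). The \emph{Leavitt inverse semigroup} $\LI(E,C)$ is the inverse
semigroup presented by (R1), (R2), and the instances of (R3) with $|X|=1$.
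\end{definition}

An involution of $K$ makes $\Lab(E,C)$ a $*$-algebra, but this will play no role.
In $\Lab(E,C)$ the generators satisfy $aa^*a=a$, and by (R1) and (R4) so do their
products:
\[
ab(ab)^*ab=a\,\e(b)\e(a^*)\,b=a\,\e(a^*)\e(b)\,b=ab .
\]
Since the elements $\e(a)$ commute, these products and $0$ form an inverse
semigroup. It is the image of a natural homomorphism
\[
\iota\colon\LI(E,C)\longrightarrow\Lab(E,C),
\]
and it spans the algebra. Every path determines an element of $\LI(E,C)$ and one
of $\Lab(E,C)$, and we denote both by the same symbol as the path.

\section{The module of a configuration}
\label{sect:configurations}

The two lemmas of this section supply the modules on which normal forms will be
tested.

\begin{definition}
\label{def:configuration}
A \emph{configuration} is a $C$-compatible tree $\xi$, possibly infinite, such
that for every $h\in\xi$:
\begin{enumerate}[(a)]
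\item $h\cdot e^{-1}\in\xi$ for every edge $e$ with $r(e)=r(h)$;
\item for every finite $X\in C_{r(h)}$ there is $e\in X$ with $h\cdot e\in\xi$.
\end{enumerate}
\end{definition}

In particular, if $h\in\xi$ and $x$ is a forced letter with $s(x)=r(h)$, then
$h\cdot x\in\xi$.

\begin{lemma}
\label{lem:completion}
Let $T$ be a $C$-compatible tree and $\ch$ a choice function. There is a
configuration $\xi\supseteq T$ such that every element of $\xi\setminus T$ ends
in an $\ch$-special letter.
\end{lemma}

\begin{proof}
Consider the $C$-compatible trees containing $T$ whose elements outside $T$ end
in $\ch$-special letters. This family contains $T$ and is closed under unions of
chains, so it has a maximal member $\xi$. If (a) or (b) failed at some $h\in\xi$,
Lemma~\ref{lem:add} would allow us to add $he^{-1}$ or $h\,\ch(X)$, respectively,
against maximality.
\end{proof}

\begin{lemma}
\label{lem:module}
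Let $\xi$ be a configuration with root $v$. The free $K$-module on $\xi$ is a
right $\Lab(E,C)$-module, in which a vertex or letter $y$ acts on $h\in\xi$ by
\[
h\act y=\begin{cases}
h\cdot y&\text{if $h\cdot y$ is defined and lies in $\xi$,}\\
0&\text{otherwise.}
\end{cases}
\]
For a reduced path $g$, we have $v\act g=g$ and $v\act\e(g)=v$ if $g\in\xi$,
while $v\act g=v\act\e(g)=0$ if $g\notin\xi$.
\end{lemma}

\begin{proof}
Relation (R1) is clear. The letters $x$ and $x^*$ act as mutually inverse partial
bijections of $\xi$, and hence so do $a$ and $a^*$ for every word $a$. Thus
$\e(a)$ fixes $h$ if $h\act a\ne0$, and annihilates $h$ otherwise. These
operators are diagonal, which gives (R4).

Both sides of (R2) annihilate $h$ unless $r(h)=r(e)$. In that case
$k=h\cdot e^{-1}$ lies in $\xi$ by (a). Since $k\cdot e=h\in\xi$, compatibility
gives $k\act f=\delta_{e,f}h$, as required. Both sides of (R3), for a finite
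$X\in C_w$, annihilate $h$ unless $r(h)=w$. In that case exactly one $e\in X$ has
$h\cdot e\in\xi$, by (b) and compatibility, so both sides fix $h$.

Finally, reading $g$ from $v$ runs through the prefixes of $g$, and these all lie
in $\xi$ exactly when $g$ does.
\end{proof}

\section{The structure of the Leavitt inverse semigroup}
\label{sect:semigroup}

We first put the elements of $\LI(E,C)$ in normal form, and then use
Section~\ref{sect:configurations} to see that distinct normal forms stay distinct
in $\Lab(E,C)$.

For a reduced path $g$, let $g_L$ be the longest prefix of $g$ that does not end
in a forced letter; it may be the vertex $s(g)$. For a finite tree $T$, put
$T_L=\bigcup_{h\in T}(h_L)^\downarrow$. Deleting a leaf that ends in a forced
letter does not change $T_L$, and $T=T_L$ exactly when there is no such leaf.
Hence $T_L$ is reached from $T$ by deleting such leaves one at a time.

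\begin{definition}[\cite{ABC}]
A \emph{Leavitt tree} is a finite $C$-compatible tree $T$ with $T=T_L$. A
\emph{Leavitt--Munn tree} is a pair $(T,g)$, where $T$ is a Leavitt tree and $g$
is a reduced path with $g_L\in T$. A \emph{representative} of $(T,g)$ is a finite
$C$-compatible tree $T'$ with $g\in T'$ and $T'_L=T$.
\end{definition}

The tree $T\cup g^\downarrow$ is a representative, since it arises from $T$ by
successively adding leaves that end in forced letters (Lemma~\ref{lem:add}). In
particular, $g$ is $C$-separated.

For a finite nonempty set $A$ of reduced paths, put $\e(A)=\prod_{h\in A}\e(h)$.
When $A$ is a tree, its maximal elements already give the same product, as in
\cite{ABC}.

\begin{lemma}
\label{lem:rules}
The following hold in $\LI(E,C)$, for finite trees $T,T_1,T_2$.
\begin{enumerate}[\upshape(1)]
\item If $g$ is a reduced path and $T$ has root $r(g)$, then
$g\,\e(T)=\e(g\cdot T)\,g$.
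\item If $g_1\in T_1$ and $g_2\in T_2$, then $\e(T_1)g_1\,\e(T_2)g_2$ equals
$\e(T_1\cup g_1\cdot T_2)(g_1\cdot g_2)$ when $r(g_1)=s(g_2)$, and is $0$
otherwise.
\item If $T$ is not $C$-compatible, then $\e(T)=0$.
\item $\e(T)=\e(T_L)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $g,h$ be reduced paths with $r(g)=s(h)$. Write $g=ac$ and $h=c^{-1}b$ with
$g\cdot h=ab$. Then $gh=a\,\e(c)\,b=\e(g)(g\cdot h)$, and therefore
\begin{equation}
\label{eq:commute}
g\,\e(h)=\e(gh)\,g=\e(g\cdot h)\,g .
\end{equation}
This gives (1). It also gives (2), because
$g_1g_2=\e(g_1)(g_1\cdot g_2)$ and $\e(g_1)$ is a factor of $\e(T_1)$; the zero
case follows from (R1).

Suppose that $h$, $h\cdot e$ and $h\cdot f$ lie in $T$, for distinct
$e,f\in X\in C$. By \eqref{eq:commute} and (R2),
$\e(h\cdot e)\e(h\cdot f)\e(h)=h\,ee^*ff^*\,h^*=0$, which proves (3). A forced
letter $x$ satisfies $xx^*=s(x)$, so $\e(hx)=\e(h)$. Deleting a leaf $hx$ of this
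kind therefore leaves $\e(T)$ unchanged, which proves (4).
\end{proof}

All our uniqueness arguments rest on the next result.

\begin{proposition}
\label{prop:key}
Let $(T,g)$ be a Leavitt--Munn tree and $\ch$ a choice function. There is a
$K$-linear map $\varphi\colon\Lab(E,C)\to K$ with $\varphi(\e(T)g)=1$ and the
following property. If $(T',g')$ is a Leavitt--Munn tree with
$\varphi(\e(T')g')\neq0$, then $g'=g$, and every element of $T'\setminus T$ ends
in an $\ch$-special letter.
\end{proposition}

\begin{proof}
Take $\xi\supseteq T$ as in Lemma~\ref{lem:completion}, with root $v$. It
contains $g$, because $g$ is obtained from $g_L\in T$ by appending forced
letters. Let $\varphi(a)$ be the coefficient of $g$ in $v\act a$. By
Lemma~\ref{lem:module}, $\varphi(\e(T')g')$ is $1$ if $T'\subseteq\xi$ and
$g'=g$, and is $0$ otherwise.
\end{proof}

\begin{theorem}
\label{thm:normal-form}
Let $(E,C)$ be a separated graph.
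\begin{enumerate}[\upshape(1)]
\item The map $(T,g)\mapsto\e(T)g$ is a bijection from the set of Leavitt--Munn
trees onto $\LI(E,C)\setminus\{0\}$.
\item Under this bijection, if $T_1',T_2',T'$ are any representatives of
$(T_1,g_1)$, $(T_2,g_2)$, $(T,g)$, then
\[
(T_1,g_1)(T_2,g_2)=\big((T_1'\cup g_1\cdot T_2')_L,\ g_1\cdot g_2\big)
\]
when $r(g_1)=s(g_2)$ and $T_1'\cup g_1\cdot T_2'$ is $C$-compatible, the product
is $0$ otherwise, and $(T,g)^*=\big((g^{-1}\cdot T')_L,\,g^{-1}\big)$.
\item The homomorphism $\iota$ is injective. Thus $\LI(E,C)$ is isomorphic to the
subsemigroup of $\Lab(E,C)$ generated by $E^0\cup E^1\cup(E^1)^*$.
\end{enumerate}
\end{theorem}

\begin{proof}
Each generator $y$ equals $\e(y^\downarrow)y$. By Lemma~\ref{lem:rules}(2), every
nonzero element of $\LI(E,C)$ is therefore of the form $\e(T)g$, with $T$ a
finite tree and $g\in T$. By parts (3) and (4) of that lemma, $T$ is
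$C$-compatible and the element equals $\e(T_L)g$. Here $(T_L,g)$ is a
Leavitt--Munn tree.

To prove (1) and (3), it remains to see that the elements $\e(T)g$ attached to
Leavitt--Munn trees are nonzero and pairwise distinct \emph{in the algebra}. They
are nonzero by Proposition~\ref{prop:key}. Suppose that $\e(T)g=\e(T')g'$ in
$\Lab(E,C)$. Applying the proposition to $(T,g)$ and an arbitrary $\ch$, we get
$g'=g$, and we see that each element of $T'\setminus T$ ends in a letter that is
$\ch$-special for every $\ch$. By \eqref{eq:forced}, this letter is forced. No
leaf of $T'$ ends in a forced letter, so $T$ contains all leaves of $T'$, as well
as its root $s(g)$. Hence $T'\subseteq T$, and by symmetry $T'=T$.

The product formula in (2) is given by Lemma~\ref{lem:rules}(2)--(4). For the
inverse, parts (1) and (4) of the lemma give
$(\e(T')g)^*=g^{-1}\e(T')=\e\big((g^{-1}\cdot T')_L\big)g^{-1}$.
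\end{proof}

Let $\X$ be the semilattice formed by $0$ and the finite $C$-compatible trees. The
product of two trees is their union if this is a $C$-compatible tree, and is $0$
otherwise. Write $T\sim_LT'$ if $T_L=T'_L$, and put $\Y^L=\X/{\sim_L}$. We
identify the nonzero classes with the Leavitt trees.

\begin{theorem}
\label{thm:semidirect}
Let $(E,C)$ be a separated graph. The map $\pi(T,g)=\omega(g)$ is an idempotent
pure partial homomorphism on $\LI(E,C)\setminus\{0\}$, and $T\mapsto\e(T)$
induces an isomorphism $\Y^L\cong\E(\LI(E,C))$. There is a partial action
$\theta$ of $\F$ on $\Y^L$ for which $(T,g)\mapsto T\delta_{\omega(g)}$ defines
an isomorphism
\[
\LI(E,C)\cong\Y^L\rtimes_\theta^r\F .
\]
For a nontrivial $C$-separated path $g$, the ideal $D_g$ consists of $0$ and the
Leavitt trees containing $g_L$, and $\theta_g(T)=(g\cdot T')_L$ for any
representative $T'$ of $(T,g^{-1})$. For all other $t\neq1$ we have $D_t=\{0\}$.
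\end{theorem}

\begin{proof}
The product formula shows that $\pi$ is a partial homomorphism, so it sends
nonzero idempotents to $1$. Conversely, if $\omega(g)=1$, then $g$ is the root of
$T$ and $\e(T)g=\e(T)$ is idempotent. Hence $\pi$ is idempotent pure and
$T\mapsto\e(T)$ maps $\X$ onto $\E(\LI(E,C))$. This map is multiplicative by
Lemma~\ref{lem:rules}(2),(3). By Lemma~\ref{lem:rules}(4) and
Theorem~\ref{thm:normal-form}(1), its fibers are $\{0\}$ and the
$\sim_L$-classes. So we may identify $\Y^L$ with $\E(\LI(E,C))$.

For $t\in\F$, let $[t]$ be the product in $\LI(E,C)$ of the letters of the
reduced word $t$, with $[1]$ an adjoined identity. Then $[t^{-1}]=[t]^*$. Also
$[t][u]\le[tu]$, since each cancellation removes an idempotent factor $xx^*$.
Put
\[
D_t=\{p\in\Y^L:p\le\e([t])\},\qquad
\theta_t(p)=[t]\,p\,[t]^*\quad(p\in D_{t^{-1}}).
\]
The maps $\theta_t$ and $\theta_{t^{-1}}$ are mutually inverse isomorphisms. The
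composite $\theta_t\theta_u$ is conjugation by $a=[t][u]$ on the idempotents
below $a^*a$, so $\theta_{tu}$ extends it. Thus $\theta$ is a partial action.

Consider the map $p\delta_t\mapsto p[t]$. If $0\ne p\in D_t$, then $a=p[t]$
satisfies $\e(a)=p$ and $\pi(a)=t$, so the map is injective. It is onto: for a
Leavitt--Munn tree $(T,g)$ we have $\e(T)\le\e(g_L)=\e(g)$, and $\e(T)g$ is the
image of $\e(T)\delta_{\omega(g)}$. It is multiplicative: for $p\in D_t$ and
$q\in D_u$, the element $b=p[t]q[u]$ lies below $[tu]$, so that $b=\e(b)[tu]$,
and
\[
\e(b)=p[t]q[t]^*=\theta_t\big(\theta_t^{-1}(p)q\big).
\]

This isomorphism shows that a Leavitt tree $T$ lies in $D_t$ exactly when there
is a Leavitt--Munn tree $(T,g)$ with $\omega(g)=t$, which is the stated
description of the ideals. Finally, Lemma~\ref{lem:rules}(1),(4) gives
$g\,\e(T')g^*=\e(g\cdot T')\e(g)=\e((g\cdot T')_L)$, because $g\in g\cdot T'$.
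\end{proof}

\begin{remark}
In \cite{ABC}, the relation $\sim_L$ is defined as the congruence on the free
inverse semigroup of $E$ generated by $xx^*\sim s(x)$ for forced $x$. On $\X$ the
two definitions agree. Indeed, the proof of Lemma~\ref{lem:rules}(4) passes from
$T$ to $T_L$ using only these relations. Conversely, the relations hold in
$\LI(E,C)$, so congruent trees have the same $\e(T)$, and hence the same $T_L$.
\end{remark}

\section{A linear basis of \texorpdfstring{$\Lab(E,C)$}{the tame Leavitt path algebra}}
\label{sect:basis}

We now apply Proposition~\ref{prop:key} with one fixed choice function $\ch$.

\begin{definition}
A Leavitt--Munn tree $(T,g)$ is \emph{$\ch$-reduced} if no leaf of $T$, except
possibly $g_L$, ends in an $\ch$-special letter.
\end{definition}

This is the condition called ``$\ch$-reduced relatively to $g_L$'' in
\cite[Definition 4.5]{ABC}, where $\e(T)g$ is written $\e(T)\rtimes g$.

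\begin{theorem}
\label{thm:basis}
Let $(E,C)$ be a separated graph and $\ch$ a choice function. The elements
$\e(T)g$, indexed by the $\ch$-reduced Leavitt--Munn trees $(T,g)$, form a
$K$-basis of $\Lab(E,C)$.
\end{theorem}

\begin{proof}
Suppose that these elements satisfy a nontrivial linear relation. Among the pairs
with nonzero coefficient, choose $(T,g)$ with $T$ of least cardinality, and take
$\varphi$ from Proposition~\ref{prop:key}. Let $(T',g')$ be a pair with nonzero
coefficient such that $\varphi(\e(T')g')\ne0$. Then $g'=g$. Each leaf of $T'$
either is $g_L$ or does not end in an $\ch$-special letter, and in both cases it
lies in $T$. So $T'\subseteq T$, and $T'=T$ by minimality. Applying $\varphi$ to
the relation now shows that the coefficient of $(T,g)$ is zero, a contradiction.

By Theorem~\ref{thm:normal-form}, it remains to show that $\e(T)g$ lies in the
span of our elements whenever $T$ is a finite $C$-compatible tree containing
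$g_L$. We use the rewriting rule of \cite{ABC}, and induct on the number of
elements of $T$ that end in an $\ch$-special letter. If no leaf other than $g_L$
does so, then no leaf ends in a forced letter, and $(T,g)$ is an $\ch$-reduced
Leavitt--Munn tree. Otherwise, take a leaf $hx\ne g_L$ with $x$ an $\ch$-special
letter, and put $T'=T\setminus\{hx\}$. If $x\in E^{-1}$, then $\e(T)=\e(T')$. If
$x=\ch(X)$, then $h\cdot f\notin T'$ for all $f\in X$, by compatibility of $T$.
So the sets $T'\cup\{hf\}$ are $C$-compatible trees by Lemma~\ref{lem:add}, and
(R3) gives
\[
\e(T)=\e(T')-\sum_{f\in X\setminus\{x\}}\e(T'\cup\{hf\}).
\]
In either case, each tree on the right contains $g_L$ and has one element fewer
ending in an $\ch$-special letter. The induction hypothesis applies to it.
\end{proof}

\begin{example}
Let $v$ emit four edges to four distinct sinks, with
$C_v=\{\{a,b\},\{c,d\}\}$, and let $\ch$ choose $a$ and $c$. There are nine
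Leavitt trees with root $v$. The pair $(T,v)$ is $\ch$-reduced for four of them,
namely
\[
\{v\},\qquad\{v,b\},\qquad\{v,d\},\qquad\{v,b,d\}.
\]
Their completions are $\{v,a,c\}$, $\{v,b,c\}$, $\{v,a,d\}$ and $\{v,b,d\}$. On
the elements $v$, $bb^*$, $dd^*$, $bb^*dd^*$, the four maps $\varphi$ take the
values
\[
(1,0,0,0),\qquad(1,1,0,0),\qquad(1,0,1,0),\qquad(1,1,1,1),
\]
which form a unitriangular matrix. The trees $\{v\}$ and $\{v,a\}$ have the same
completion for $\ch$, but not for a choice function that selects $b$. This is why
$\ch$ varies in the proof of Theorem~\ref{thm:normal-form}.
\end{example}

\begin{remark}
For $S\subseteq\Cfin$, imposing (R3) only for $X\in S$ defines the tame
Cohn--Leavitt algebra of $(E,C,S)$, and a corresponding inverse semigroup. Define
choice functions on $S$ only, call an edge $e$ forced when $\{e\}\in S$, and
require Definition~\ref{def:configuration}(b) only for $X\in S$. Then
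\eqref{eq:forced} still holds, since an edge in a set outside $S$ is never
special, and the proofs above apply without further change. This gives the basis
of \cite[Theorem 5.3]{ABC}. For $S=\emptyset$, it also gives the description of
$\IS(E,C)$ by Munn trees in \cite[Theorem 4.5]{ABC25}.
\end{remark}

\end{document}
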